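\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PosBA}{P_B(\A)}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ba}{\mathbf{b}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cone}{cone}
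\DeclareMathOperator{\pre}{pre}

\title{Congruence Normality of Finite Weyl Groupoids via Truncated Separating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Elia and Labb\'e showed that the lattices of regions of a finite Weyl groupoid are congruence normal, in every rank and for every base region.
Their proof rests on Reading's theory of shards and on the additivity of root systems.

In this article, we derive the theorem directly from the definitions.
Joins are closures of unions of separating sets, so forgetting the highest roots is a lattice congruence, and these congruences witness normality.
The same proof covers all restrictions of finite Coxeter arrangements, among them the arrangement $\A(31,480)$, which had been treated by computer.
We also show by an example that additivity with respect to one base region does not imply congruence normality.
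\end{abstract}

\maketitle

\section{Introduction}

Gr\"unbaum's catalogue of simplicial arrangements of rank~$3$ consists of three infinite families and a list of sporadic examples~\cite{Gru09}.
A large part of the list comes from finite Weyl groupoids.
In any rank, the arrangements of these groupoids are the \emph{crystallographic} ones: their normals can be scaled so that the walls of each region generate all of them over the integers~\cite{Cun11}.

Once a base region is chosen, the regions of a simplicial arrangement form a lattice~\cite{BEZ90}.
For a finite Coxeter group this is the weak order, which Caspard, Le Conte de Poly-Barbut and Morvan proved to be \emph{congruence uniform}, and thus \emph{congruence normal}~\cite{CLM04}.
Other simplicial arrangements may fail to have these properties~\cite{Rea03}.
Cuntz, Elia and Labb\'e sorted the catalogue according to congruence normality, and obtained the following general theorem~\cite[Corollary~4.3]{CEL20}:
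\emph{for a finite Weyl groupoid of any rank and any base region, the lattice of regions is congruence normal, and even congruence uniform.}

Their deduction is brief, but it relies on two substantial results.
One is Reading's criterion~\cite[Corollary~9-7.22]{Rea16}, which requires the lattice property, polygonality, the description of congruences by forcing in polygons, and the translation of forcing into shards.
The other is the theorem of Cuntz and Heckenberger that a non-simple positive root is a sum of two positive roots~\cite[Theorem~2.10]{CH12}.
Shards can be traded for the edge-labelling criteria of~\cite{CLM04,Rea03}, or for the version of these criteria for biclosed sets~\cite[Section~5]{GM19}.
The work then moves to the proof of the criterion.

In this article, we prove the theorem without any such criterion, by writing down the congruences that the definition of normality asks for.
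A single induction (Lemma~\ref{lem:greatest}) shows that joins exist and are given by a closure operator on roots.
The closure produces a root only from lower roots, so that intersecting separating sets with the $k$ lowest roots is a lattice congruence (Lemma~\ref{lem:truncation}).
Normality follows at once (Theorem~\ref{thm:normal} and Corollary~\ref{cor:weyl}).
This argument quotes no result on lattices or root systems, not even the lattice property.
To pass from normality to uniformity we use a general theorem of Day, as is done in~\cite{CEL20}.

Integrality enters only through the fact that no integer lies strictly between $0$ and $1$.
For this reason the proof also applies to all finite Coxeter arrangements and their restrictions (Corollary~\ref{cor:coxeter}).
In particular, it explains the two non-crystallographic sporadic arrangements that were found in~\cite{CEL20} to be congruence normal for every base region.
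One statement of that article has to be corrected.
There, the theorem is deduced from the assertion that every tight arrangement which is additive with respect to~$B$ has a congruence normal lattice of regions~\cite[Theorem~4.2]{CEL20}.
This assertion is false, even for simplicial arrangements (Theorem~\ref{thm:additive}), and Theorem~\ref{thm:normal} is a substitute for it.
All references to~\cite{CEL20} concern the arXiv version of September 2020; we have not compared it with the journal version.

The ingredients have precedents.
Joins were described as convex closures by Bj\"orner, Edelman and Ziegler~\cite{BEZ90}, and as rank-$2$ closures by Dyer for Coxeter groups~\cite[Theorem~1.5]{Dye19} and by McConville for tight arrangements~\cite[Theorem~1.2]{McC14}.
Theorem~\ref{thm:join} is a variant of the latter formula, and Lemma~\ref{lem:greatest} recasts its inductive proof as Newman's confluence argument~\cite{New42}.
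Comparing the heights of roots in a rank-$2$ subarrangement is the idea behind the acyclicity arguments in~\cite{Rea03,CEL20}.
Intersections of separating sets with a subarrangement occur in Reading's parabolic congruences~\cite[Section~6]{Rea04}, and intersections with order ideals of roots are central to the work of Barkley and Speyer on affine types~\cite{BS23}.
What we add is that, combined, these ideas verify the definition of congruence normality directly.

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:truncation} contains the proof, for tight arrangements with suitably scaled normals.
Section~\ref{sec:simplicial} applies it to Weyl groupoids and Coxeter arrangements, and presents the additive counterexample.

\section{Preliminaries}
\label{sec:prelim}

Section~\ref{ssec:lattices} recalls the two lattice properties under study, and Section~\ref{ssec:regions} collects three elementary facts about regions.
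The terminology follows~\cite{Rea16,CEL20}.

\subsection{Congruence normality and uniformity}
\label{ssec:lattices}

Let $L$ be a finite lattice.
A \defn{congruence} of $L$ is an equivalence relation compatible with $\vee$ and $\wedge$.
It \defn{contracts} a cover $x\lessdot y$ if $x$ and $y$ are equivalent, and $\con(x,y)$ denotes the smallest congruence that does so.
An element $j$ is \defn{join-irreducible} if it has exactly one lower cover $j_\bullet$, and $m$ is \defn{meet-irreducible} if it has exactly one upper cover $m^\bullet$.

\begin{definition}[{Congruence normality and uniformity, see~\cite{Day94}}]
The lattice $L$ is \defn{congruence normal} if $\con(j_\bullet,j)\neq\con(m,m^\bullet)$ whenever $j$ is join-irreducible, $m$ is meet-irreducible and $j\leq m$.
It is \defn{congruence uniform} if the maps $j\mapsto\con(j_\bullet,j)$ and $m\mapsto\con(m,m^\bullet)$ are both injective.
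\end{definition}

The lattice $L$ is \defn{semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$, and the dual implication holds as well.
The next theorem is needed for uniformity only.

\begin{theorem}[{\cite[Section~2]{Day94}}]
\label{thm:day}
Every finite, semidistributive, congruence normal lattice is congruence uniform.
\end{theorem}

\subsection{Posets of regions}
\label{ssec:regions}

Let $\A$ be a finite set of linear hyperplanes in $\R^d$.
After dividing by their intersection, we may assume that this intersection is $\{0\}$.
The \defn{regions} of $\A$ are the closures of the components of its complement.
Fix a base region $B$ and a point $\ba$ in its interior.
For each hyperplane, choose a normal $\alpha$ whose \defn{height} $\hgt(\alpha):=-\alpha\cdot\ba$ is positive.
We call these normals \defn{roots} and write $\Phi$ for the set of roots.
The \defn{separating set} of a region $R$ is
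\[
\Sep(R):=\{\alpha\in\Phi~:~\alpha\cdot\x>0\text{ on the interior of }R\},
\]
and the \defn{poset of regions} $\PosBA$ orders the regions by inclusion of separating sets.
Since $\Sep(-R)=\Phi\setminus\Sep(R)$, the map $R\mapsto-R$ is an order-reversing involution.

A root $\alpha$ is a \defn{wall} of $R$ if $\alpha^\perp$ contains a facet of $R$, and an \defn{upper wall} if moreover $\alpha\notin\Sep(R)$.
The region across an upper wall $\alpha$ is denoted by $R^\alpha$; its separating set is $\Sep(R)\cup\{\alpha\}$.
The arrangement is \defn{tight} with respect to $B$ if the facets on any two upper walls of a region meet in a face of codimension~$2$.
It is \defn{simplicial} if the walls of each region form a basis of $\R^d$, in which case it is tight with respect to every base region.

\begin{lemma}
\label{lem:walls}
Let $R$ be a region.
\begin{enumerate}
\item[i)] If $R<S$, then $R^\alpha\leq S$ for some upper wall $\alpha$ of $R$.
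\item[ii)] If $\A$ is tight with respect to $B$ and $\alpha\neq\beta$ are upper walls of $R$, then there is a region $U$ with $\Sep(U)=\Sep(R)\cup(\Phi\cap\spa(\alpha,\beta))$.
\item[iii)] If $\alpha\neq\beta$ are upper walls of $R$ and $a\alpha+b\beta$ is a root, then $a,b\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{i)} The region $R$ is cut out by its walls, so one of them separates it from $S$. This wall lies in $\Sep(S)\setminus\Sep(R)$.

\emph{ii)} Take $\x$ in the relative interior of the face $R\cap\alpha^\perp\cap\beta^\perp$.
The roots vanishing at $\x$ are those in $\spa(\alpha,\beta)$, and every other root has the same sign at $\x$ as on $R$.
Let $U$ be the region containing $\x-\varepsilon\ba$ for small $\varepsilon>0$.

\emph{iii)} The root $a\alpha+b\beta$ has the sign of $-b$ inside the facet on $\alpha^\perp$, and the sign of $-a$ inside the facet on $\beta^\perp$.
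It does not take both signs on $R$, so $ab\geq0$. As heights are positive, $a,b\geq0$.
\end{proof}

By part~i), every cover has the form $R\lessdot R^\alpha$. We call $\alpha$ its \defn{label}.

\section{Congruence normality through truncation}
\label{sec:truncation}

In Section~\ref{ssec:closure}, we state the hypothesis on the roots in terms of a closure operator.
In Section~\ref{ssec:joins}, we show that this operator computes joins.
In Section~\ref{ssec:congruences}, we construct a chain of congruences and read off normality, and in Section~\ref{ssec:uniform} we deduce uniformity.

\subsection{Closed sets of roots}
\label{ssec:closure}

Let $K:=\{0\}\cup[1,\infty)$.
For Weyl groupoids, the reader may replace $K$ by the non-negative integers throughout.

\begin{definition}[Closure]
The \defn{closure} $\cl{X}$ of $X\subseteq\Phi$ is the set of roots that are linear combinations of elements of $X$ with coefficients in $K$.
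The set $X$ is \defn{closed} if $\cl{X}=X$.
\end{definition}

Since $K$ is stable under sums and products, $\cl{X}$ is the smallest closed set containing $X$.
Every separating set is closed, because $K$ contains no negative number.

\begin{definition}[Admissible roots]
The set $\Phi$ is \defn{admissible} if $\A$ is tight with respect to $B$ and
\[
\Phi\cap\spa(\alpha,\beta)=\cl{\alpha,\beta}
\]
for any two upper walls $\alpha,\beta$ of a region.
\end{definition}

\subsection{Joins as closures}
\label{ssec:joins}

For $M\subseteq\Phi$, write $R\leq_M S$ if $R\leq S$ and $\Sep(S)\setminus\Sep(R)\subseteq M$.
This is a partial order on the regions.

\begin{lemma}
\label{lem:greatest}
Let $\Phi$ be admissible and $M\subseteq\Phi$ be closed.
For every region $R$, the set $\{S~:~R\leq_M S\}$ has a greatest element.
\end{lemma}

\begin{proof}
Call a region \emph{terminal} if it is maximal for $\leq_M$.
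By finiteness, it suffices to show that any two terminal regions $S,T\geq_M R$ are equal.
We use downward induction on $R$ in $\PosBA$.
If $R$ is terminal, then $S=R=T$.
Otherwise, Lemma~\ref{lem:walls}~i) gives upper walls $\alpha,\beta\in M$ of $R$ with $R^\alpha\leq_M S$ and $R^\beta\leq_M T$.
Let $U:=R^\alpha$ if $\alpha=\beta$, and let $U$ be the region of Lemma~\ref{lem:walls}~ii) otherwise.
Then $\Sep(U)\setminus\Sep(R)\subseteq\cl{\alpha,\beta}\subseteq M$, so $R^\alpha\leq_M U$ and $R^\beta\leq_M U$.
Choose a terminal region $V\geq_M U$.
The induction hypothesis at $R^\alpha$ gives $S=V$, and at $R^\beta$ it gives $T=V$.
\end{proof}

\begin{theorem}
\label{thm:join}
If $\Phi$ is admissible, then $\PosBA$ is a lattice, with
\[
\Sep(R\vee S)=\cl{\Sep(R)\cup\Sep(S)}\qquad\text{and}\qquad R\wedge S=-\big((-R)\vee(-S)\big).
\]
\end{theorem}

\begin{proof}
Let $M:=\cl{\Sep(R)\cup\Sep(S)}$.
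By Lemma~\ref{lem:greatest} applied to $B$, there is a greatest region $T$ with $\Sep(T)\subseteq M$, and thus $R,S\leq T$.
The separating set of any upper bound of $R$ and $S$ is closed, so it contains $M$.
Hence $\Sep(T)=M$ and $T$ is the least upper bound.
Meets are obtained from the order-reversing involution.
\end{proof}

\subsection{Truncation congruences}
\label{ssec:congruences}

Number the roots $\alpha_1,\dots,\alpha_n$ by weakly increasing height, and let $\Phi_k:=\{\alpha_1,\dots,\alpha_k\}$.

\begin{lemma}
\label{lem:truncation}
If $\Phi$ is admissible, then for each $k$ the relation
\[
R\equiv_k S\quad:\Longleftrightarrow\quad\Sep(R)\cap\Phi_k=\Sep(S)\cap\Phi_k
\]
is a congruence of $\PosBA$.
\end{lemma}

\begin{proof}
Suppose that a root $\gamma$ is a sum of roots with coefficients at least $1$.
Comparing heights shows that either the sum is the single term $\gamma$, or every root in it is strictly lower than $\gamma$.
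Therefore
\[
\cl{X}\cap\Phi_k=\cl{X\cap\Phi_k}\cap\Phi_k\qquad\text{for all }X\subseteq\Phi.
\]
By Theorem~\ref{thm:join}, the class of $R\vee S$ thus depends only on the classes of $R$ and $S$.
The same holds for $R\wedge S$, because $R\mapsto-R$ respects $\equiv_k$.
\end{proof}

\begin{theorem}
\label{thm:normal}
If $\Phi$ is admissible, then $\PosBA$ is a congruence normal lattice.
\end{theorem}

\begin{proof}
Let $j$ be join-irreducible and $m$ be meet-irreducible with $j\leq m$.
Let $\alpha_p$ and $\alpha_q$ be the labels of $j_\bullet\lessdot j$ and $m\lessdot m^\bullet$.
Since $\alpha_p\in\Sep(j)\subseteq\Sep(m)$ and $\alpha_q\notin\Sep(m)$, we have $p\neq q$.
The congruence $\equiv_{\min(p,q)}$ contracts exactly one of the two covers, so $\con(j_\bullet,j)\neq\con(m,m^\bullet)$.
\end{proof}

\subsection{Congruence uniformity}
\label{ssec:uniform}

Semidistributivity is known for all tight arrangements~\cite[Theorem~9-3.8]{Rea16}.
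In our setting it is a second consequence of Lemma~\ref{lem:greatest}.

\begin{corollary}
\label{cor:uniform}
If $\Phi$ is admissible, then $\PosBA$ is semidistributive and congruence uniform.
\end{corollary}

\begin{proof}
Suppose that $W:=R\wedge S=R\wedge T$ is smaller than $R\wedge(S\vee T)$, and choose an upper wall $\alpha$ of $W$ with $W^\alpha\leq R\wedge(S\vee T)$.
Then $\alpha\notin\Sep(S)$, since otherwise $W^\alpha\leq R\wedge S$.
Likewise $\alpha\notin\Sep(T)$.
So $W\leq_M S$ and $W\leq_M T$ for the closed set $M:=\Sep(-W^\alpha)=\Phi\setminus(\Sep(W)\cup\{\alpha\})$.
By Lemma~\ref{lem:greatest}, the regions $S$ and $T$ have an upper bound whose separating set avoids $\alpha$.
This contradicts $W^\alpha\leq S\vee T$.
The dual implication follows by self-duality, and Theorems~\ref{thm:normal} and~\ref{thm:day} give uniformity.
\end{proof}

\section{Congruence normality of simplicial arrangements}
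\label{sec:simplicial}

Section~\ref{ssec:weyl} completes the proof of the main theorem.
The other parts are complements: Section~\ref{ssec:coxeter} treats Coxeter arrangements and their restrictions, Section~\ref{ssec:additive} treats additivity, and Section~\ref{ssec:observations} relates the results to the remainder of~\cite{CEL20}.

\subsection{Finite Weyl groupoids}
\label{ssec:weyl}

A simplicial arrangement is \defn{crystallographic} if its normals can be scaled so that each of them has integer coordinates in the basis of walls of every region.
The arrangements of finite Weyl groupoids are exactly the crystallographic ones~\cite[Theorem~1.1]{Cun11}.

\begin{corollary}[{\cite[Corollary~4.3]{CEL20}}]
\label{cor:weyl}
All lattices of regions of the arrangement of a finite Weyl groupoid are congruence normal and congruence uniform, whatever the rank and the base region.
\end{corollary}

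\begin{proof}
Fix a base region and take the crystallographic normals as roots, changing signs where necessary.
Let $\alpha\neq\beta$ be upper walls of a region and $a\alpha+b\beta$ be a root.
Then $a$ and $b$ are integers, and they are non-negative by Lemma~\ref{lem:walls}~iii).
Hence $\Phi$ is admissible, and Theorem~\ref{thm:normal} and Corollary~\ref{cor:uniform} apply.
\end{proof}

\subsection{Coxeter arrangements and their restrictions}
\label{ssec:coxeter}

The preceding proof uses only the following weakening of integrality.

\begin{definition}[Gap property]
The normals of a simplicial arrangement have the \defn{gap property} if, in the basis of walls of any region, the absolute value of every coordinate of every normal lies in $K$.
\end{definition}

Such normals, suitably oriented, are admissible for every base region.
Part~i) of the next lemma is known~\cite{Bri98}, and part~ii) imitates the restriction of crystallographic arrangements, see~\cite{CMW17}.

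\begin{lemma}
\label{lem:gap}
\hfill
\begin{enumerate}
\item[i)] The unit normals of a finite Coxeter arrangement have the gap property.
\item[ii)] If $\A$ has normals with the gap property, then so does its restriction $\A^H$ to any $H\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{i)} Let $B$ be any region.
Two upper walls $\alpha,\beta$ of a region are consecutive mirrors of a dihedral group of some order $2r$, and the roots in their span are
\[
\frac{\sin(k\pi/r)}{\sin(\pi/r)}\,\alpha+\frac{\sin((k-1)\pi/r)}{\sin(\pi/r)}\,\beta,\qquad 1\leq k\leq r.
\]
All these coefficients lie in $K$, so $\Phi$ is admissible.
Let $\Delta$ be the set of walls of $B$.
The only region whose separating set contains $\Delta$ is $-B$, which is therefore the join of the regions $B^\delta$ with $\delta\in\Delta$.
Theorem~\ref{thm:join} gives $\Phi=\cl{\Delta}$.

\emph{ii)} Write $\bar\gamma$ for the orthogonal projection of a normal $\gamma$ to $H$.
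For each hyperplane of $\A^H$, choose a shortest vector among the non-zero $\bar\gamma$ orthogonal to it.
A region $F$ of $\A^H$ is a facet of a region of $\A$, with walls $\delta_0,\dots,\delta_{d-1}$ and $H=\delta_0^\perp$, say.
Then $F$ is the simplicial cone cut out by $\bar\delta_1,\dots,\bar\delta_{d-1}$, and every $\bar\gamma$ equals $\sum_{i\geq1}c_i\bar\delta_i$ with $|c_i|\in K$.
In particular, no non-zero $\bar\gamma$ parallel to $\bar\delta_i$ is shorter than $\bar\delta_i$.
So the $\bar\delta_i$ are, up to sign, the chosen normals of the walls of $F$, and the claim follows.
\end{proof}

\begin{corollary}
\label{cor:coxeter}
A finite Coxeter arrangement, and its restriction to any intersection of its hyperplanes, has a congruence normal and congruence uniform lattice of regions for every base region.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:gap} repeatedly, then Theorem~\ref{thm:normal} and Corollary~\ref{cor:uniform}.
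\end{proof}

\begin{example}
\label{ex:31}
The arrangement $\A(31,480)$ of~\cite{CEL20} is the point-line dual of the Coxeter arrangement $H_3$.
Its normals thus span the $31$ rotation axes of an icosahedron.
The roots of $H_4$ are the $120$ unit quaternions of the binary icosahedral group, see~\cite[Section~2.13]{Hum90}.
Projecting a quaternion $q\neq\pm1$ of this group to the hyperplane $1^\perp$ gives its imaginary part, which spans the axis of the rotation defined by $q$.
Hence $\A(31,480)$ is a restriction of $H_4$, and Corollary~\ref{cor:coxeter} applies to it.
Question~3 of~\cite{CEL20} asks for a proof of this case based on the duality with $H_3$; here the duality serves to recognize the restriction.
\end{example}

\subsection{An additive arrangement that is not congruence normal}
\label{ssec:additive}

The set $\Phi$ is \defn{additive} if every root that does not span an extreme ray of $\cone(\Phi)$ is a sum of two roots~\cite[Section~4.1]{CEL20}.
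Let $\F_2(12)$ be the simplicial arrangement formed by the six sides and the six symmetry axes of a regular hexagon~\cite{Gru09}.
Some of its lattices of regions are known not to be congruence normal~\cite[Theorem~4.5]{CEL20}.
We show that one of these comes from an additive set of roots, and we check the failure of normality directly.

\begin{theorem}
\label{thm:additive}
The arrangement $\F_2(12)$ has a base region for which its roots can be chosen additive and its lattice of regions is not congruence normal.
\end{theorem}

\begin{proof}
Write $abc$ for the vector $(a,b,c)$.
Let $B$ be the negative orthant, and let $\Phi$ consist of $100$, $010$, $001$ and the following nine vectors, whose decompositions show additivity:
\begin{align*}
110&=100+010, & 011&=010+001, & 111&=110+001,\\
221&=111+110, & 231&=221+010, & 232&=231+001,\\
331&=231+100, & 332&=331+001, & 342&=332+010.
\end{align*}
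In terms of the linear forms $s=111$, $t=110$ and $u=121$, these vectors are, up to sign,
\[
u\pm s,\quad u\pm t,\quad u\pm(s+t),\quad s,\quad t,\quad s+t,\quad s-t,\quad 2s+t,\quad s+2t.
\]
In the plane $u=1$ they define the sides and axes of the affinely regular hexagon $|s|,|t|,|s+t|\leq1$.
So the arrangement is $\F_2(12)$, and $\PosBA$ is a lattice by~\cite[Theorem~3.4]{BEZ90}.

The values of the roots at four points $\ve_1,\dots,\ve_4$ are as follows.
\[
\begin{array}{l|rrrrrrrrrrrr}
 &100&010&001&110&011&111&221&231&232&331&332&342\\\hline
\ve_1=(1,0,-2) & 1&0&-2&1&-2&-1& 0&0&-2&1&-1&-1\\
\ve_2=(0,1,-3) & 0&1&-3&1&-2&-2&-1&0&-3&0&-3&-2\\
\ve_3=(-2,3,-3)&-2&3&-3&1& 0&-2&-1&2&-1&0&-3& 0\\
\ve_4=(0,1,-2) & 0&1&-2&1&-1&-1& 0&1&-1&1&-1& 0
\end{array}
\]
The table shows that $R:=\cone(\ve_1,\ve_2,\ve_4)$ and $\cone(\ve_2,\ve_3,\ve_4)$ are regions: their facets lie on hyperplanes of $\A$, and no root changes sign on them.
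Taking indices modulo $4$, the facet $\cone(\ve_{i-1},\ve_i)$ defines a cover $e_i$ with label $\gamma_i$, where $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(221,231,331,342)$.
Exactly three roots vanish at $\ve_i$, namely $\gamma_i$, $\gamma_{i+1}$ and a third one, and $\gamma_{i+1}$ is a positive combination of the other two:
\[
\gamma_2=\gamma_1+010,\qquad\gamma_3=\gamma_2+100,\qquad\gamma_4=\gamma_3+011,\qquad\gamma_1=\tfrac12(\gamma_4+100).
\]
The regions containing $\ve_i$ therefore form an interval made of two chains $\hat0\lessdot x\lessdot x'\lessdot\hat1$ and $\hat0\lessdot y\lessdot y'\lessdot\hat1$.
In it, $e_{i+1}$ is one of the two middle covers and $e_i$ is one of the four others.
If a congruence satisfies $\hat0\equiv x$, then joining with $y$ gives $y\equiv\hat1$, and meeting the latter relation with $x'$ gives $\hat0\equiv x'$.
Hence both middle covers are contracted.
By symmetry and duality, every congruence contracting $e_i$ contracts $e_{i+1}$.
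So $e_1,\dots,e_4$ all generate the same congruence $\theta$.

Since $\gamma_2\in\Sep(R)$ and $\gamma_1\notin\Sep(R)$, the covers $e_2$ and $e_1$ form a chain $R^-\lessdot R\lessdot R^+$.
Let $j$ be minimal among the regions with $j\leq R$ and $j\not\leq R^-$.
Then $j$ is join-irreducible with $j_\bullet=j\wedge R^-$, and $j\vee R^-=R$, so $\con(j_\bullet,j)=\theta$.
Dually, there is a meet-irreducible $m\geq R$ with $\con(m,m^\bullet)=\theta$.
As $j\leq m$, the lattice is not congruence normal.
\end{proof}

\begin{remark}
The proof of~\cite[Theorem~4.2]{CEL20} uses that a root lying inside the cone of a rank-$2$ subarrangement is larger, in the root poset, than the two extreme roots.
The relation $\gamma_1=\frac12(\gamma_4+100)$ shows that additivity does not guarantee this.
Integrality does guarantee it, so the argument of~\cite{CEL20} remains valid for Weyl groupoids.
\end{remark}

\subsection{Observations and consequences}
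\label{ssec:observations}

According to~\cite[Table~1]{CEL20}, the known simplicial arrangements of rank~$3$ that are congruence normal for every base region are the crystallographic ones, $H_3$, $\A(31,480)$ and the near-pencils.
A near-pencil has the same posets of regions as a Coxeter arrangement of type $I_2(r)\times A_1$.
Corollaries~\ref{cor:weyl} and~\ref{cor:coxeter} thus prove this entire column of the table without a computer.

We do not reprove the other two columns, which rest on a computation with shard covectors.
The two facts underlying that computation~\cite[Theorems~3.12 and~3.17]{CEL20} are independent of the above, and their proofs can be condensed as follows.
The shards in $\alpha^\perp$ are the regions into which a certain set of roots $\pre(\alpha)$ divides that hyperplane.
They therefore correspond bijectively to the sign vectors $\sigma$ on $\pre(\alpha)\cup\{\alpha\}$ that are realized by a point and vanish only at $\alpha$.
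Extend $\sigma$ by the symbol $*$, and read $0,+,-,*$ as the sets $\{0\},\R_{\geq0},\R_{\leq0},\R$.
A point with sign vector $c$ then lies in the shard exactly when $c\cap\sigma=c$.
So the intersection of two shards in $\alpha^\perp$ and $\beta^\perp$, with vectors $\sigma$ and $\tau$, is the union of the sign classes $c$ with $c\cap\sigma\cap\tau=c$.
It has dimension $d-2$ exactly when one of these classes is open in $\alpha^\perp\cap\beta^\perp$, that is, when the zeros of $c$ are precisely the roots in $\spa(\alpha,\beta)$.

The list above suggests a converse to our results.

\begin{description}
\item[Question] If all lattices of regions of a simplicial arrangement are congruence normal, is it combinatorially isomorphic to an arrangement whose normals have the gap property?
\end{description}

\end{document}
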